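\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\trs}{\mathrm{trs}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Schreier generators and torsion growth]{Schreier generators, rank and homology torsion growth in higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ab\'ert, Gelander and Nikolov that the rank gradient and the first homology torsion growth vanish along every sequence of subgroups of growing index in a right angled lattice of a higher rank simple Lie group.

Both invariants are read off from one choice of coset representatives. The rank is bounded by Schreier's lemma, and the torsion by property (T) and the pigeonhole principle. No presentation of the lattice is used.

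Earlier proofs import a rigidity statement that rests on the Stuck--Zimmer theorem. We prove that statement directly from Moore's ergodicity theorem and property (T), with no factor theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two measures of the size of a finite index subgroup of a lattice: the number of elements needed to generate it, and the order of the torsion in its abelianization. The first is at most linear in the index and the second at most exponential. Ab\'ert, Gelander and Nikolov \cite{AGN} showed that both grow more slowly for a class of higher rank lattices which includes cocompact ones. Our aim is to derive their theorem quickly from textbook facts.

\subsection{Rank and torsion in right angled lattices}
For a finitely generated group $H$, write $d(H)$ for the least size of a generating set and $\trs(H)$ for the order of the torsion subgroup of $H^{\ab}=H/[H,H]$. As usual, a simple Lie group has a simple Lie algebra, finitely many components, and an identity component with finite center.

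\begin{definition}
A group is \emph{right angled} if it is generated by elements $s_1,\dots,s_k$ of infinite order with $s_is_{i+1}=s_{i+1}s_i$ for $1\le i<k$.
\end{definition}

We prove the two main results of \cite{AGN}, which are Theorems 2 and 4 there.

\begin{theorem}\label{main}
Let $\Gamma$ be a right angled lattice in a simple Lie group $G$ of real rank at least $2$. If $\Gamma_n\le\Gamma$ are finite index subgroups with $|\Gamma:\Gamma_n|\to\infty$, then
\[
\lim_{n\to\infty}\frac{d(\Gamma_n)-1}{|\Gamma:\Gamma_n|}=0
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log\trs(\Gamma_n)}{|\Gamma:\Gamma_n|}=0 .
\]
\end{theorem}

The proof in \cite{AGN} rewires Schreier graphs and converts the new graphs into generating sets of measured groupoids. It then rewires a presentation complex and estimates determinants. Another proof of the torsion statement comes from the homotopical rebuilding theory of \cite{ABFG}.

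The right angled hypothesis has since been removed. For the rank this is due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}, and Slutsky \cite{S1} found a much shorter argument through cost. For the torsion it is due to Slutsky \cite{S2}, who uses nerves of random covers of the locally symmetric space, with a separate treatment of its thin part. To reach arbitrary sequences, all these proofs rely on the rigidity theorem of \cite{7}.

\subsection{Schreier generators and characters}
Our first ingredient is an inequality for a single subgroup.

\begin{theorem}\label{cycles}
Let $\Gamma$ be generated by $s_1,\dots,s_k$, where consecutive generators commute. Let $H\le\Gamma$ have finite index $N$, and suppose that each $s_i$ has at most $\theta N$ cycles on $H\backslash\Gamma$, where $0<\theta\le1$. Then
\[
d(H)\le 2k\theta N .
\]
If $\Gamma$ has property (T), with Kazhdan constant $\kappa\le1$ for these generators, then also
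\[
\log|H^{\ab}|\le 2k\theta N\,\log\frac{8\,(4/\theta)^k}{\kappa}.
\]
\end{theorem}

The way commutation is used is Gaboriau's \cite{Gab}, and was made quantitative in \cite{AGN}. We apply it to elements of $H$ instead of edges of a graph. It is then an exact identity, so there are no exceptional vertices and no labels to restore.

For the torsion we do not follow relations at all. By property (T), a character of $H$ is determined by its approximate values on the Schreier generators, and so characters can be counted. This refines the bound $|H^{\ab}|\le C^N$ of Lubotzky and Weiss \cite{LW}.

\subsection{Rigidity}
To apply Theorem \ref{cycles} we must know that there are few short cycles.

\begin{theorem}\label{fix}
Let $\Gamma$ be a lattice in a simple Lie group $G$ of real rank at least $2$, and let $\Gamma_n\le\Gamma$ be finite index subgroups with $|\Gamma:\Gamma_n|\to\infty$. If $\gamma\in\Gamma$ has infinite order, then the proportion of points of $\Gamma_n\backslash\Gamma$ fixed by $\gamma$ tends to $0$. If $G$ is connected, this holds for every $\gamma\in\Gamma$ outside the center of $G$.
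\end{theorem}

This is known. In \cite{AGN} it is deduced from \cite{7}, which depends on the Stuck--Zimmer theorem \cite{SZ} and through it on the intermediate factor theorem \cite{NZ}. A recent approach to the Stuck--Zimmer theorem through stationary measures is in \cite{GMSY}.

We keep the outline of \cite{SZ}, which plays amenability against property (T). We also keep the device of contracting along a singular direction, from Margulis' factor theorem \cite[Ch.~IV]{Mar}. The saving is that factors need not be classified. The contracted function is invariant under a whole conjugacy class of $G$, and so it is constant.

\medskip

Section \ref{sec:rig} proves Theorem \ref{fix}. Sections \ref{sec:rank} and \ref{sec:tor} prove Theorems \ref{cycles} and \ref{main}. A reader who grants Theorem \ref{fix}, as the earlier proofs do, needs only Lemmas \ref{gen} and \ref{char} and the two short deductions that follow them. Section \ref{sec:var} gives two variations that are not needed for Theorem \ref{main}, and Section \ref{sec:open} poses a question.

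\section{Invariant random subgroups and rigidity}\label{sec:rig}

Let $\Gamma$ be a lattice in a simple Lie group $G$ of real rank at least $2$. Besides the ergodic theorem we use three classical facts. In the last two, $G$ is connected.

\begin{itemize}
\item[(K)] \emph{Kazhdan's theorem} \cite{BHV}. The group $\Gamma$ is finitely generated and has property (T). That is, every finite generating set $S$ has a \emph{Kazhdan constant} $\kappa\in(0,1]$: a unitary representation has a nonzero invariant vector as soon as some unit vector is moved by less than $\kappa$ by each $s\in S$.

\item[(M)] \emph{Moore's theorem} \cite[\S2.2]{Zim}. In an ergodic probability measure preserving action of $G$, every element that generates an unbounded subgroup acts ergodically.

\item[(P)] \emph{Parabolic subgroups} \cite[Ch.~VII]{Kna}, \cite[Ch.~4]{Zim}. A minimal parabolic subgroup $P$ is amenable. Finitely many proper parabolic subgroups $Q$ contain $P$, and they generate $G$ because the rank is at least $2$. Let $Q=LU$ be the standard Levi decomposition of one of them, and let $V$ be the unipotent group opposite to $U$. Then $U\le P$, and multiplication maps $V\times L\times U$ diffeomorphically onto an open conull subset of $G$. Some $a\in P$ generates an unbounded subgroup, centralizes $L$, and satisfies $a^jva^{-j}\to1$ as $j\to\infty$ for all $v\in V$.
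\end{itemize}

Until the last paragraph of this section, $G$ is connected. Let $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ be the compact space of subgroups of $\Gamma$. An \emph{invariant random subgroup} is a probability measure on it that is invariant under conjugation.

\begin{lemma}\label{erg}
Let $\nu$ be an ergodic invariant random subgroup of $\Gamma$. Suppose that $\nu\{\Lambda:\gamma\in\Lambda\}>0$ for some $\gamma$ outside the center of $G$. Then $P$ acts ergodically on $\Lambda\backslash G$ for $\nu$-almost every $\Lambda$.
\end{lemma}

\begin{proof}
Fix $L,U,V,a$ as in (P). Since the groups $Q$ generate $G$, it suffices to show that, for almost every $\Lambda$, every $P$-invariant $f\in L^\infty(\Lambda\backslash G)$ is $L$-invariant.

\emph{Recurrence.} Give $\Sub(\Gamma)\times G$ the product of $\nu$ and Haar measure, and divide by the action $\omega(\Lambda,g)=(\omega\Lambda\omega^{-1},\omega g)$ of $\Gamma$. The quotient has finite measure. The right action of $G$ on it is ergodic because $\nu$ is, so $a$ acts ergodically by (M). The subgroup $\Lambda^g=g^{-1}\Lambda g$ depends only on the point of the quotient.

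Let $C$ be the conjugacy class of $\gamma$ in $G$. If an open set $O\subset G$ meets $C$, then $\Lambda^g$ meets $O$ with positive probability. Apply Birkhoff's theorem to these events, with $O$ in a countable base of $G$. We find that almost every $(\Lambda,g)$ has the following property:
\begin{equation}\label{rec}
\{j\ge1:\Lambda^{ga^j}\cap O\ne\emptyset\}\text{ has positive lower density for all open $O$ meeting $C$.}
\end{equation}
Fix $\Lambda$ such that \eqref{rec} holds for almost every $g$. View $f$ as a bounded Borel function on $G$ that is left $\Lambda$-invariant.

\emph{Contraction.} Let $\lambda$ be a probability measure on $G$ equivalent to Haar measure. On uniformly bounded sets of functions, convergence in $L^1(\lambda)$ is the same as convergence in $L^1_{\mathrm{loc}}$. Hence left and right translation are jointly continuous there. Put
\[
f_{g,j}(x)=f(ga^jx),\qquad f_g(vlu)=f(gl),\qquad
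\varepsilon_j(g)=\|f_{g,j}-f_g\|_{L^1(\lambda)} .
\]
Fix $x=vlu\in VLU$. As $a^ju\in P$, for almost every $g$ we have
\[
f(ga^jx)=f\big(g\,(a^jva^{-j})\,l\,a^ju\big)=f\big(g\,(a^jva^{-j})\,l\big).
\]
As a function of $g$, this tends to $f(gl)$ in $L^1(\lambda)$. Integrating over $x$ gives $\int\varepsilon_j\,d\lambda\to0$. By Fatou's lemma, almost every $g$ satisfies
\begin{equation}\label{ces}
\liminf_{J\to\infty}\frac1J\sum_{j=1}^J\varepsilon_j(g)=0 .
\end{equation}

\emph{Conclusion.} Let $g$ satisfy \eqref{rec} and \eqref{ces}, and let $h\in C$. By \eqref{ces}, the numbers $\varepsilon_j(g)$ have infimum $0$ on each set of positive lower density. So \eqref{rec} provides indices $j_i$ and elements $h_i\in\Lambda^{ga^{j_i}}$ with $h_i\to h$ and $f_{g,j_i}\to f_g$. Left translation by $h_i$ fixes $f_{g,j_i}$, and therefore left translation by $h$ fixes $f_g$.

The closed subgroup generated by $C$ is normal and not central, so it is $G$. Thus $f_g$ is essentially constant. In other words, $l\mapsto f(gl)$ is essentially constant on $L$ for almost every $g$. For each $l_0\in L$ we get $f(gll_0)=f(gl)$ for almost all $(g,l)$. By Fubini's theorem, $f$ is invariant under right translation by $l_0$.
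\end{proof}

Fix a finite generating set $S$ of $\Gamma$. Let $\mu$ be a probability measure on $\Gamma$. For a coset $\Lambda\gamma$, let $\Lambda\gamma\mu$ be the law of the random coset $\Lambda\gamma\omega$, where $\omega$ has law $\mu$. Put
\[
\Delta_\mu(\Lambda)=\sum_{s\in S}\|\Lambda s\mu-\Lambda\mu\|_{\ell^1(\Lambda\backslash\Gamma)}\le2|S| .
\]
The next lemma is a standard consequence of the amenability of $P$. Arguments of this kind appear in \cite{SZ,HT}.

\begin{lemma}\label{amen}
There are probability measures $\mu_j$ on $\Gamma$ such that $\Delta_{\mu_j}(\Lambda)\to0$ for every $\Lambda\le\Gamma$ for which $P$ acts ergodically on $\Lambda\backslash G$.
\end{lemma}

\begin{proof}
By amenability there are probability measures $\rho_j$ on $P$ with $\|\delta_p*\rho_j-\rho_j\|\to0$ for all $p\in P$ (Reiter's condition \cite[App.~G]{BHV}). Let $D$ be a Borel set with $G=\bigsqcup_{\omega\in\Gamma}\omega D$, and normalize Haar measure so that $\vol(D)=1$. Set $\mu_j(\omega)=\int_{\omega D}1_D*\rho_j$.

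By ergodicity and the Hahn--Banach theorem, the differences $\zeta*\delta_p-\zeta$, with $\zeta\in L^1(\Lambda\backslash G)$ and $p\in P$, span a dense subspace of the functions of integral zero. We have $\|\xi*\rho_j\|_1\to0$ when $\xi$ is such a difference, and hence for every $\xi\in L^1(\Lambda\backslash G)$ of integral zero.

Take $\xi=1_{\Lambda sD}-1_{\Lambda D}$. Integrating $\xi*\rho_j$ over the tiles $\Lambda\omega D$ of $\Lambda\backslash G$ produces $\Lambda s\mu_j-\Lambda\mu_j$, and does not increase the norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fix}]
Let $X_n=\Gamma_n\backslash\Gamma$ and $\eta=\kappa^2/2$. Every function $u\ge0$ supported on at most half of $X_n$ satisfies
\begin{equation}\label{exp}
\sum_{s\in S}\sum_{x\in X_n}|u(xs)-u(x)|\ge\eta\sum_{x\in X_n}u(x).
\end{equation}
For an indicator function this is (K), applied to $u$ minus its mean in the space of functions of mean zero. The general case follows by integrating over the sets $\{u>t\}$.

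Let $\nu_n$ be the law of the stabilizer $\Gamma_x$ of a uniform point $x\in X_n$. Suppose that the theorem fails for a noncentral $\gamma$. Along a subsequence, $\nu_n$ converges weakly to an invariant random subgroup $\nu$ with $\nu\{\Lambda:\gamma\in\Lambda\}>0$.

As in \cite{GW}, the limit $\nu$ is ergodic. Indeed, \eqref{exp} shows that each $\nu_n$ satisfies
\[
\sum_{s\in S}\nu_n(E\mathbin{\triangle}s^{-1}Es)\ge\eta\min\{\nu_n(E),1-\nu_n(E)\}.
\]
This inequality passes to $\nu$ for clopen $E$, and then for Borel $E$ by approximation. Lemmas \ref{erg} and \ref{amen} and dominated convergence now give $\int\Delta_{\mu_j}\,d\nu\to0$. Approximating one of the $\mu_j$ in $\ell^1(\Gamma)$, we find a finitely supported probability measure $\mu$ with $\int\Delta_\mu\,d\nu<\eta$. The function $\Delta_\mu$ is locally constant, so $\int\Delta_\mu\,d\nu_n<\eta$ for large $n$ in the subsequence.

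On the other hand, for $y\in X_n$ put $u_y(x)=\mu\{\omega:x\omega=y\}$. This function has sum $1$, and its support is no larger than that of $\mu$. For large $n$, \eqref{exp} therefore gives
\[
\int\Delta_\mu\,d\nu_n=\frac1{|X_n|}\sum_{y\in X_n}\sum_{s\in S}\sum_{x\in X_n}|u_y(xs)-u_y(x)|\ge\eta .
\]
This contradiction proves the theorem for connected $G$.

In general, let $\Gamma^\circ=\Gamma\cap G^\circ$ and $q=|\Gamma:\Gamma^\circ|$. If $\gamma$ has infinite order, then $\gamma^q\in\Gamma^\circ$ is not central in $G^\circ$, and it fixes every point that $\gamma$ fixes. Each $\Gamma^\circ$-orbit in $X_n$ has at least $|X_n|/q$ points. Apply the connected case to the orbits on which $\gamma^q$ has the largest proportion of fixed points.
\end{proof}

\section{Schreier generators and rank}\label{sec:rank}

Let $\Gamma$ be any group with a finite generating set $S$. Let $H\le\Gamma$ have finite index, let $X=H\backslash\Gamma$, and let $x_0\in X$ be the coset $H$. Given representatives $t_x$ of the cosets $x\in X$, put
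\[
c(x,g)=t_x\,g\,t_{xg}^{-1}\in H,\qquad\text{so that}\qquad c(x,gg')=c(x,g)\,c(xg,g').
\]
The elements $c(x,s)$ with $x\in X$ and $s\in S$ are the \emph{Schreier generators}. They generate $H$, because each $c(x_0,h)$ is a word in them and $h\mapsto c(x_0,h)$ is an inner automorphism of $H$.

\begin{lemma}\label{gen}
Let $\Gamma,H,N,\theta$ be as in Theorem \ref{cycles}, and let $S=\{s_1,\dots,s_k\}$. There are coset representatives and a set $\Sigma\subset H$ with $|\Sigma|\le2k\theta N$ such that every Schreier generator is a word of length at most $(4/\theta)^k$ in $\Sigma^{\pm1}$.
\end{lemma}

\begin{proof}
Let $R=\lceil1/\theta\rceil\le2/\theta$. Cut the cycles of $s_i$ on $X$ into arcs $y,ys_i,ys_i^2,\dots$ of at most $R$ points each, using at most $N/R+\theta N\le2\theta N$ arcs. Choose the representatives so that $t_{xs_1}=t_xs_1$ unless $x$ is the last point of an $s_1$-arc. Let $\Sigma$ consist of
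\begin{itemize}
\item the elements $c(x,s_1)$, where $x$ is the last point of an $s_1$-arc;
\item the elements $c(y,s_{i+1})$, where $1\le i<k$ and $y$ is the first point of an $s_i$-arc.
\end{itemize}
Then $|\Sigma|\le2k\theta N$.

We show by induction that each $c(x,s_i)$ has length at most $(2R)^{i-1}$. For $i=1$, it is trivial or lies in $\Sigma$. For the step, write $x=ys_i^j$, where $y$ is the first point of an $s_i$-arc and $0\le j<R$. Since $s_i^js_{i+1}=s_{i+1}s_i^j$,
\[
c(x,s_{i+1})=c(y,s_i^j)^{-1}\,c(y,s_{i+1})\,c(ys_{i+1},s_i^j).
\]
The middle factor lies in $\Sigma$. Each outer factor is a product of $j$ terms of the form $c(\,\cdot\,,s_i)^{\pm1}$. So the length is at most $2(R-1)(2R)^{i-1}+1\le(2R)^i$.
\end{proof}

\section{Characters and growth of homology torsion}\label{sec:tor}

We keep the notation of Section \ref{sec:rank}. A \emph{character} is a homomorphism to the unit circle.

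\begin{lemma}\label{char}
Suppose that $\Gamma$ has property (T), with Kazhdan constant $\kappa\le1$ for $S$. Let $\Sigma\subset H$ be finite, let $\ell\ge1$, and suppose that every Schreier generator is a word of length at most $\ell$ in $\Sigma^{\pm1}$. Then
\[
d(H)\le|\Sigma|\qquad\text{and}\qquad|H^{\ab}|\le(8\ell/\kappa)^{|\Sigma|}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\Sigma$ generates $H$. For the second, cut the unit circle into at most $8\ell/\kappa$ arcs, each of length less than $\kappa/\ell$. It is enough to show that two characters of $H$ coincide if they send each element of $\Sigma$ to the same arc. Their quotient $\chi$ satisfies
\begin{equation}\label{near}
|\chi(c(x,s))-1|<\kappa\qquad(x\in X,\ s\in S).
\end{equation}
Consider the induced representation of $\Gamma$ on $\ell^2(X)$,
\[
(\pi(g)\varphi)(x)=\chi(c(x,g))\,\varphi(xg).
\]
By \eqref{near}, each $s\in S$ moves the constant unit vector by less than $\kappa$. Hence there is an invariant vector $\varphi\ne0$. Its modulus is constant, because $\Gamma$ is transitive on $X$. For $h\in H$, invariance at $x_0$ reads $\chi(h)\varphi(x_0)=\varphi(x_0)$. Thus $\chi=1$.
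\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Apply Lemma \ref{char} to the set $\Sigma$ of Lemma \ref{gen}, with $\ell=(4/\theta)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s_1,\dots,s_k$ be right angled generators and put $N_n=|\Gamma:\Gamma_n|$. Let $\theta_nN_n$ be the largest number of cycles of any $s_i$ on $\Gamma_n\backslash\Gamma$. Fix an integer $q\ge1$. At most $N_n/q$ cycles of $s_i$ are longer than $q$. The others consist of fixed points of $s_i^{q!}$, and by Theorem \ref{fix} there are $o(N_n)$ such points. Hence $\theta_n\to0$. By (K) and Theorem \ref{cycles},
\[
0\le\frac{d(\Gamma_n)-1}{N_n}\le2k\theta_n\to0,\qquad
0\le\frac{\log\trs(\Gamma_n)}{N_n}\le2k\theta_n\log\frac{8(4/\theta_n)^k}{\kappa}\to0 .\qedhere
\]
\end{proof}

\section{Other classes of groups}\label{sec:var}

\subsection{Right angled groups without property (T)}
A sequence of finite index subgroups is \emph{Farber} if each nontrivial element fixes a proportion of the cosets that tends to $0$. It is also shown in \cite{AGN} that the first limit of Theorem \ref{main} vanishes along Farber sequences in any right angled group, and the second in any finitely presented one. Our proof for the rank applies unchanged.

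For the torsion, suppose that $\Gamma$ has a presentation on $S$ with relators of length at most $b$, where $b\ge1$. Put $\kappa=1/b$. It suffices to prove Lemma \ref{char} with $\trs(H)$ in place of $|H^{\ab}|$.

Let $\chi$ satisfy \eqref{near}, and write $\chi(c(x,s))=e^{i\alpha(x,s)}$ with $|\alpha(x,s)|<\pi/b$. Extend $\alpha$ to the free group on $S$ by the rule $\alpha(x,ww')=\alpha(x,w)+\alpha(xw,w')$. For a relator $r$, the number $\alpha(x,r)$ lies in $2\pi\mathbb Z$ and has modulus less than $\pi$, so it is zero. Hence $\alpha$ descends to $\Gamma$, and $h\mapsto\alpha(x_0,h)$ is a homomorphism $H\to\mathbb R$ that lifts $\chi$. So $\chi$ is trivial on the torsion subgroup of $H^{\ab}$. Every character of that subgroup extends to $H^{\ab}$, and the same count of arcs gives $\trs(H)\le(8b\ell)^{|\Sigma|}$.

\subsection{Lattices that are not right angled}
One can replace Lemma \ref{gen} by the random marking that Slutsky \cite{S1} uses to bound cost. Lemma \ref{char} then recovers the results of \cite{FMW,S2} for subgroups of a fixed lattice.

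\begin{theorem}
If $G$ is connected with trivial center, then Theorem \ref{main} holds for every lattice $\Gamma$ in $G$.
\end{theorem}

\begin{proof}
Let $B_R$ be the set of elements of $G$ that move a base point of the symmetric space by at most $R$, and let $F_R=\Gamma\cap B_R$. It is known that $\vol(B_R)\asymp R^{(r-1)/2}e^{\delta R}$ for large $R$, where $r$ is the real rank and $\delta>0$; see \cite{Kni} or \cite[Lemma 2.1]{S2}.

The same estimate holds for $|F_R|$. The upper bound follows from discreteness. For the lower bound, take a compact $\Omega\subset D$ of volume at least $2/3$, with $D$ as in Lemma \ref{amen}. Then $\vol(\Omega g\cap\Gamma\Omega)\ge1/3$ for all $g$. Integrating over $g\in B_R$ gives $|\Gamma\cap\Omega B_R\Omega^{-1}|\ge\vol(B_R)/3$.

As $F_R^{-1}SF_R\subset F_{2R+O(1)}$ and $r\ge2$, we get $|F_R^{-1}SF_R|/|F_R|^2\to0$. Given $A>1$, fix $F=F_R$ so large that $p=A/|F|<1$ and $p^2|F^{-1}SF|\le1/A$.

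Mark the points of $X=\Gamma_n\backslash\Gamma$ independently with probability $p$. For each $x$ choose $f_x\in F$, with $xf_x$ marked if this is possible. Call $x$ \emph{missed} if it is not. Starting from any representatives $\tau_x$, put $t_x=\tau_{xf_x}f_x^{-1}$. Then
\[
c(x,s)=\tau_y\,g\,\tau_{yg}^{-1},\qquad\text{where } y=xf_x\text{ and } g=f_x^{-1}sf_{xs}\in F^{-1}SF .
\]
Both $y$ and $yg$ are marked unless $x$ or $xs$ is missed.

By Theorem \ref{fix}, all but $o(|X|)$ points are moved by every nontrivial element of $FF^{-1}\cup F^{-1}SF$. So the expected number of missed points is at most $(e^{-A}+o(1))|X|$. The expected number of pairs $(y,g)$ with $g\in F^{-1}SF\setminus\{1\}$ and $y,yg$ marked is at most $(1/A+o(1))|X|$. For some marking, the set $\Sigma$ of nontrivial Schreier generators therefore has
\[
|\Sigma|\le\big(2|S|e^{-A}+1/A+o(1)\big)|X| .
\]
Apply Lemma \ref{char} with $\ell=1$, let $n\to\infty$, and then let $A\to\infty$.
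\end{proof}

\section{An open problem}\label{sec:open}

Theorem \ref{cycles} is explicit, while our proof of Theorem \ref{fix} uses compactness and gives no rate. A rate there would give one in Theorem \ref{main}. We do not know the answer to the following.

\begin{problem}
Let $\Gamma$ be a lattice in a higher rank simple Lie group, and let $\gamma\in\Gamma$ have infinite order. Are there $C,\varepsilon>0$ such that $\gamma$ fixes at most $CN^{1-\varepsilon}$ points in every transitive action of $\Gamma$ on $N$ points?
\end{problem}

\end{document}
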